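\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Pnl}{\Psi^{\mathrm{nl}}}
\newcommand{\Plin}{\Psi^{\mathrm{lin}}}

\begin{document}

\title{Growth of the corrector in stochastic homogenization: Exact tail asymptotics and a law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the corrector of a linear elliptic equation whose coefficients are a Lipschitz function of a stationary Gaussian field. For non-integrable, asymptotically homogeneous correlations, we prove a large deviation principle, as well as a moderate deviation principle in the whole window between the fluctuation scale and order one. Both rate functions are given by deterministic variational problems. When the correlations decay with an exponent $\beta<2$, we deduce a law of the iterated logarithm with its exact constant. Along the way we obtain Gaussian tail bounds at the optimal scaling for every $\beta>0$. The proofs combine Gaussian isoperimetry with a sensitivity estimate for finite shifts of a typical realization.
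\end{abstract}

\section{Introduction}

This paper deals with rare events for the equation
\begin{equation*}
-\nabla\cdot a\nabla u=f\qquad\text{in }\R^d,\ d\ge2,
\end{equation*}
where $a$ is a stationary, uniformly elliptic random coefficient field. Since the work of Kozlov \cite{Kozlov} and of Papanicolaou and Varadhan \cite{PV}, it is known that at large distances $a$ may be replaced by a constant matrix $a_{hom}$. The quality of this replacement on a ball $B_r$ is measured by the extended corrector $\Psi=(\phi,\sigma)$, recalled below, through spatial averages of $\nabla\Psi$ and through the quantity
\begin{equation*}
D(r):=\frac1r\Big(\fint_{B_r}\Big|\Psi-\fint_{B_r}\Psi\Big|^2\Big)^{1/2}.
\end{equation*}

Fischer and Otto \cite{FO} considered coefficients that are a Lipschitz function of a Gaussian field with covariance bounded by $|x|^{-\beta}$. For $\beta$ small in terms of the dimension and the ellipticity, they showed that averages $F\nabla\Psi$ on scale $r$ obey
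\begin{equation}\label{FO1}
\PP(|F\nabla\Psi|\ge M)\le C\exp(-\tfrac1Cr^\beta M^2)\qquad\text{for }0\le M\le1,
\end{equation}
and that there is a random radius $r_*$ with
\begin{equation}\label{FO2}
D(r)^2\le\Big(\frac{r_*}{r}\Big)^\beta\log\Big(e+\log\frac r{r_*}\Big)\ \text{ for }r\ge r_*,\qquad\big\langle\exp(\tfrac1Cr_*^\beta)\big\rangle\le C.
\end{equation}
Our goal is to replace these two inequalities by asymptotic \emph{equalities}, with no smallness condition on $\beta$.

\medskip

Upper bounds have been developed much further since \cite{FO}. Gloria, Neukamm, and Otto \cite{GNOreg,GNOquant} found the optimal scaling of the corrector for all $\beta>0$, with stretched exponential but non-Gaussian moments; Clozeau \cite{Clozeau} gave a parabolic approach. For a finite range of dependence, Armstrong, Kuusi, and Mourrat \cite{AKM,AKMbook} and Gloria and Otto \cite{GO} reached the central limit scaling with tails $\exp(-t^s)$ for every $s<2$. This loss was later reduced to a power of a logarithm, see the account in \cite[Section 1.1]{GQ}. Armstrong and Kuusi \cite{AK} used renormalization to obtain estimates that are optimal both in scaling and in stochastic integrability for a general class of Gaussian fields. All of these estimates leave an unspecified constant in the exponent.

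\medskip

Less is known about exact asymptotics. The work closest to ours is that of Duerinckx, Fischer, and Gloria \cite{DFG}, who proved a quantitative central limit theorem for Gaussian ensembles, including strongly correlated ones. Its error bounds are algebraic in the scale, so it does not describe exponentially small probabilities. Large deviations were studied by Bal, Ghanem, and Langmore \cite{BGL} in dimension one, where the equation can be solved explicitly. We are not aware of a large deviation principle, a moderate deviation principle, or a law of the iterated logarithm for the corrector in dimension $d\ge2$.

\medskip

Our main contribution is to prove these three results for strongly correlated Gaussian ensembles. Theorem \ref{T2} identifies the exact exponential rate in \eqref{FO1} for every $\beta<d$. Theorem \ref{T3} computes the almost sure value of $\limsup r^\beta D(r)^2/\log\log r$ for every $\beta<2$, and shows that the iterated logarithm in \eqref{FO2} is in general necessary. Both theorems assume that the rescaled covariance converges, a condition of the kind already needed for the convergence of variances \cite{DFG}. Without that condition we prove Theorem \ref{T1}, which extends \eqref{FO1} to all $\beta>0$ and \eqref{FO2} to all $\beta<2$. It gives exactly Gaussian tails also at the central limit scaling. Theorem \ref{T1} overlaps with \cite{AK}, and for the ensembles and estimates treated there we claim only a new and short proof.

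\medskip

Our ensembles are as follows. Let $G$ be a measurable, centered, stationary Gaussian field on $\R^d$ with values in $\R^{d\times d}$. Let $V\subset\R^{d\times d}$ be the support of the law of $G(0)$, so that $G(0)$ has a density on the linear space $V$. We assume that the covariance $c(x):=\langle G(x)\otimes G(0)\rangle$ is continuous and that
\begin{equation}\label{A1}
|c(x)|\le K(1+|x|)^{-\beta}\qquad\text{for some }\beta>0,\ K\ge1.
\end{equation}
We set $a(x):=\Phi(G(x))$, where $\Phi$ is a $1$-Lipschitz map into the symmetric matrices with eigenvalues in $[\lambda,1]$. The ensembles of \cite{FO} satisfy \eqref{A1}, with $K$ depending on the variance of the field. For the exact asymptotics we assume in addition that
\begin{equation}\label{A2}
\beta<d\qquad\text{and}\qquad c_r(x):=r^\beta c(rx)\to c_\infty(x)\quad\text{as }r\to\infty,\text{ for a.e.\ }x.
\end{equation}

\medskip

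Our method compares an arbitrary realization with a typical one from which it differs by a Cameron--Martin shift. This use of Borell's inequality \cite{Borell} is classical in the theory of Gaussian large deviations \cite{Ledoux}, and it underlies the generalized Fernique theorem of Friz and Oberhauser \cite{FrizOberhauser}. That macroscopic shifts drive the large deviations of a strongly correlated field is familiar from the work of Bolthausen and Deuschel \cite{BD}. From \cite{GNOreg,FO} we borrow the mean value property, its combination with Meyers' estimate on dyadic annuli, and the idea of buckling. Limits are identified by the div-curl method of Murat and Tartar, see \cite{JKO}. The point we add is that in the equation for a \emph{finite} difference of correctors, the right-hand side involves only the corrector of the typical realization. Of the atypical realization one needs only ellipticity and a mean value property on large balls around the origin.

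\medskip

We recall the extended corrector from \cite[Lemma 1]{GNOreg}. By \eqref{A1}, the field $G$ is ergodic. Hence there are random fields $\phi_i$ and $\sigma_{ijl}=-\sigma_{ilj}$ with stationary, centered, square integrable gradients such that the field $E_i:=e_i+\nabla\phi_i$ and the flux $J_i:=aE_i$ satisfy
\begin{equation}\label{corr}
\nabla\cdot J_i=0,\qquad\nabla\cdot\sigma_i=J_i-a_{hom}e_i,\qquad-\Delta\sigma_{ijl}=\partial_jJ_{il}-\partial_lJ_{ij}.
\end{equation}
Here $a_{hom}e_i:=\langle J_i\rangle$ and $(\nabla\cdot\sigma_i)_j:=\sum_l\partial_l\sigma_{ijl}$. We write $\Psi=\Psi(G)$ for the collection of all $\phi_i$ and $\sigma_{ijl}$, and $E$ for the collection of the $E_i$. We regard the law of $G$ as a Gaussian measure $\PP$ on $L^2_\loc(\R^d;V)$, with expectation $\langle\cdot\rangle$. We fix a Borel set $\Omega_0$ of full measure on which $\Psi\in H^1_\loc$, the equations \eqref{corr} hold, and $D(r)\to0$ as $r\to\infty$.

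\medskip

{\bf Notation.} For a function $u$ we write
\begin{equation*}
\|u\|_{\gamma,r}:=\Big(\fint_{B_r}|u|^\gamma\Big)^{1/\gamma},\qquad D(r;u):=\frac1r\Big\|u-\fint_{B_r}u\Big\|_{2,r},
\end{equation*}
and we call $u$ sublinear if $D(r;u)\to0$ as $r\to\infty$. The rescaled corrector is $\Psi_r:=r^{-1}\Psi(r\,\cdot)$. An exponent $q\in[1,2)$ is fixed throughout. Constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $d,\lambda,\beta,K,q$. For $r\ge1$ let
\begin{equation*}
\eps(r):=\begin{cases}r^{-\beta/2}&\beta<d,\\ r^{-d/2}\log^{1/2}(er)&\beta=d,\\ r^{-d/2}&\beta>d,\end{cases}
\qquad\qquad\mu(r)^2:=\sum_{1\le2^n\le r}4^n\eps(2^n)^2.
\end{equation*}
These are the scalings of \cite{GNOquant}. In particular $\mu(r)\sim r^{1-\beta/2}$ for $\beta<2$, and $\mu\sim1$ if $\beta>2$ and $d>2$. With $\theta:=\frac12\min\{\beta,1\}$ we have
\begin{equation}\label{eps}
(r/R)^{d/2}\le\eps(R)/\eps(r)\le(r/R)^\theta\qquad\text{for }1\le r\le R.
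\end{equation}

\section{Main Results and Structure of Proof}

We begin with the non-asymptotic estimates. For small $\beta$ and $q=\frac{2d}{d+\beta}$, assertion i) and the last sentence of ii) correspond to \cite[Theorem 1]{FO}.

\begin{theorem}\label{T1}
Assume \eqref{A1} with any $\beta>0$, and let $r\ge1$.
\begin{itemize}
\item[i)] If $F$ is a linear functional with $|Fg|\le\|g\|_{q,r}$ for all fields $g$, then
\begin{equation}\label{T1i}
\PP(|F\nabla\Psi|\ge M)\le C\exp\Big(-\frac{M^2}{C\eps(r)^2}\Big)\qquad\text{for }0\le M\le1.
\end{equation}
If $\beta>d$, this holds for all $M\ge0$, so that $\langle\exp(\frac1Cr^d|F\nabla\Psi|^2)\rangle\le2$.
\item[ii)] For $0\le M\le1$ we have
\begin{equation}\label{T1ii}
\PP\Big(D(r)\ge C\frac{\mu(r)}r+M\Big)\le C\exp\Big(-\frac{M^2}{C\eps(r)^2}\Big).
\end{equation}
For every $\beta<2$ there is a random radius $r_*$ satisfying \eqref{FO2}.
\item[iii)] Let $\beta>2$ and $d>2$, and normalize $\phi$ by $\lim_{n\to\infty}\fint_{B_{2^n}}\phi=0$, which makes it stationary. Then
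\begin{equation*}
\PP(|\phi(0)|\ge M)\le C\exp\Big(-\frac1{C\eps(M)^2}\Big)\qquad\text{for }M\ge1.
\end{equation*}
In particular $\langle\exp(\frac1C|\phi(0)|^{\min\{\beta,d\}})\rangle\le2$ if $\beta\ne d$.
\end{itemize}
\end{theorem}

To state the exact asymptotics, assume \eqref{A2}. For $f\in C_c(\R^d;V)$ and $k\in L^2_\loc(\R^d;V)$ let
\begin{equation*}
\cQ(f):=\iint f(x)\cdot c_\infty(x-y)f(y)\,dx\,dy,\qquad\|k\|_*:=\sup_{\cQ(f)\le1}\int f\cdot k,
\end{equation*}
and let $H_*:=\{k:\|k\|_*<\infty\}$. For $c_\infty=|x|^{-\beta}\mathrm{Id}$, this is the homogeneous Sobolev space of order $\frac{d-\beta}2$. The cost of shifting $G$ by the slowly varying profile $k(\cdot/r)$ will turn out to be $\frac12r^\beta\|k\|_*^2$.

The effect of such a shift is described by $\bar a(z)$, the effective coefficient of the ensemble $\Phi(G+z)$ for a constant $z\in V$. Thus $\bar a(0)=a_{hom}$. We shall see that $\bar a$ is Lipschitz, and differentiable at $0$ with
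\begin{equation}\label{aprime}
e_j\cdot(\bar a'(0)z)e_i=\big\langle E_j\cdot(\Phi'(G)z)E_i\big\rangle.
\end{equation}
The same tensor governs the limiting covariance in \cite{DFG}. For $k\in H_*$ we look for $\hat\Psi=(\hat\phi,\hat\sigma)\in H^1_\loc$ with
\begin{equation}\label{macro}
\nabla\cdot\hat J_i=0,\quad-\Delta\hat\sigma_{ijl}=\partial_j\hat J_{il}-\partial_l\hat J_{ij},\quad\|\nabla\hat\Psi\|_{1,R}=O(R^{-\beta/2})\text{ as }R\to\infty,
\end{equation}
under one of the two constitutive laws
\begin{align}
\hat J_i&=\bar a(k)(e_i+\nabla\hat\phi_i),\label{nl}\\
\hat J_i&=a_{hom}\nabla\hat\phi_i+(\bar a'(0)k)e_i.\label{lin}
\end{align}
We show below that each problem has a solution, unique up to constants. We denote it by $\Pnl[k]$ for \eqref{nl} and by $\Plin[k]$ for \eqref{lin}. The latter is linear in $k$.

We consider two kinds of linear observables $T$, corresponding to \eqref{FO1} and \eqref{FO2}:
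\begin{itemize}
\item[(O1)] $Tu=F\nabla u$, where $F$ is a bounded linear map from $L^q(B_1)$ to some $\R^n$;
\item[(O2)] $Tu=u-\fint_{B_1}u\in L^2(B_1)$, with the norm $|\cdot|:=\|\cdot\|_{2,1}$, so that $|T\Psi_r|=D(r)$.
\end{itemize}
Recall that random variables $W_r$ satisfy the \emph{large deviation principle} with speed $v_r$ and good rate function $\cI$ if $\cI$ has compact sublevel sets and, for every Borel set $B$,
\begin{equation*}
-\inf_{B^\circ}\cI\le\liminf_{r\to\infty}\frac{\log\PP(W_r\in B)}{v_r}\le\limsup_{r\to\infty}\frac{\log\PP(W_r\in B)}{v_r}\le-\inf_{\overline B}\cI.
\end{equation*}

\begin{theorem}\label{T2}
Assume \eqref{A1} and \eqref{A2}, and let $T$ be of type (O1) or (O2).
\begin{itemize}
\item[i)] $T\Psi_r$ satisfies the large deviation principle with speed $r^\beta$ and good rate function
\begin{equation*}
\cI^{\mathrm{nl}}(y):=\inf\big\{\tfrac12\|k\|_*^2:\ k\in H_*,\ T\Pnl[k]=y\big\}.
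\end{equation*}
\item[ii)] Let $M_r\to0$ and $r^{\beta/2}M_r\to\infty$. In case (O2) suppose also that $rM_r/\mu(r)\to\infty$, which is automatic for $\beta<2$. Then $M_r^{-1}T\Psi_r$ satisfies the large deviation principle with speed $r^\beta M_r^2$ and good rate function
\begin{equation*}
\cI^{\mathrm{lin}}(y):=\inf\big\{\tfrac12\|k\|_*^2:\ k\in H_*,\ T\Plin[k]=y\big\}.
\end{equation*}
In particular, $s_T:=\sup_{\|k\|_*\le1}|T\Plin[k]|$ is finite and
\begin{equation}\label{exact}
\lim_{r\to\infty}\frac{\log\PP(|T\Psi_r|\ge M_r)}{r^\beta M_r^2}=-\frac1{2s_T^2}\in[-\infty,0).
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{A1} and \eqref{A2} with $\beta<2$, and let $s:=s_T$ for $T$ as in (O2). Then almost surely
\begin{equation*}
\limsup_{r\to\infty}\frac1{r^{2-\beta}\log\log r}\fint_{B_r}\Big|(\phi,\sigma)-\fint_{B_r}(\phi,\sigma)\Big|^2=2s^2.
\end{equation*}
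Moreover, $s=0$ if and only if $\bar a'(0)c_\infty(x)=0$ for almost every $x$.
\end{theorem}

As an example, let $G$ be scalar with $c(x)=(1+|x|^2)^{-\beta/2}$ and $\beta<d$, and let $\Phi(y)=b(y)\mathrm{Id}$ with $b'>0$. By isotropy $\bar a(z)=\alpha(z)\mathrm{Id}$, and $\alpha'(0)=\langle b'(G)|E_1|^2\rangle>0$. Hence for $\beta<2$ we have $s>0$, and the iterated logarithm in \eqref{FO2} cannot be replaced by any function of smaller order. Furthermore, for \eqref{lin} the function $\alpha(0)\sum_i\partial_i\hat\phi_i+\alpha'(0)k$ is harmonic with decaying averages, so it vanishes. Thus for $r^{-\beta/2}\ll M_r\ll1$, formula \eqref{exact} reads
\begin{equation*}
\log\PP\Big(\Big|\fint_{B_r}\sum_i\partial_i\phi_i\Big|\ge M_r\Big)=-(1+o(1))\,\frac{\alpha(0)^2\,r^\beta M_r^2}{2\alpha'(0)^2\fint_{B_1}\fint_{B_1}|x-y|^{-\beta}\,dx\,dy}.
\end{equation*}

\medskip

We now describe the proofs, starting with the Gaussian tools. The Cameron--Martin space $H$ of $\PP$ consists of the continuous functions $h(x)=\langle XG(x)\rangle$, where $X$ lies in the closed linear span in $L^2(\PP)$ of the components of the field. Its norm is $\|h\|_H:=\langle X^2\rangle^{1/2}$.

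\begin{proposition}[Isoperimetry and shifts, cf.\ \cite{Borell,Bogachev}]\label{PGauss}
Let $A$ and $B$ be Borel sets.
\begin{itemize}
\item[a)] If $\PP(A)\ge\frac14$ and $\PP(B)>e^{-t^2/2}$ for some $t\ge0$, then there are $G\in A$ and $h\in H$ with $\|h\|_H\le t+1$ and $G+h\in B$.
\item[b)] Translation by $h\in H$ preserves null sets. If $\PP(G+h\in B)\ge\frac12$, then $\PP(B)\ge\frac14\exp(-\frac12\|h\|_H^2-2\|h\|_H)$.
\end{itemize}
\end{proposition}

The function $\eps$ enters through the following bound on shifts. Let $\square_z:=z+[0,1]^d$, and let $Z_R$ be the set of those $z\in\Z^d$ for which $\square_z$ meets $B_R$.

\begin{lemma}\label{LCM}
For $h\in H$ and $R\ge1$ we have $R^{-d}\sum_{z\in Z_R}\max_{\square_z}|h|^2\lesssim\eps(R)^2\|h\|_H^2$.
\end{lemma}

We use the following standard elliptic estimates. By \cite{Meyers} and duality, there is $p=p(d,\lambda)>2$ such that for every symmetric coefficient field $a$ with eigenvalues in $[\lambda,1]$,
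\begin{align}
\|\nabla w\|_{L^\gamma(\R^d)}&\lesssim\|f\|_{L^\gamma(\R^d)}&&\text{for }\tfrac p{p-1}\le\gamma\le p,\label{Meyers}\\
\|\nabla u\|_{p,R/2}&\lesssim\|\nabla u\|_{1,R}&&\text{for $u$ $a$-harmonic in }B_R.\label{RH}
\end{align}
In \eqref{Meyers}, $w$ is the Lax--Milgram solution of $-\nabla\cdot a\nabla w=\nabla\cdot f$ with $f\in L^2\cap L^\gamma$. Since our theorems become stronger as $q$ increases, we may and do assume that
\begin{equation*}
\tfrac1p+\tfrac1q<1\qquad\text{and}\qquad q>\tfrac{2d}{d+2}.
\end{equation*}
The Poincar\'e--Sobolev inequality, and Caccioppoli's inequality for \eqref{corr}, then give
\begin{equation}\label{PSC}
D(R;u)\lesssim\|\nabla u\|_{q,R},\qquad\|\nabla\Psi\|_{2,R}\lesssim1+D(2R).
\end{equation}
From quantitative homogenization we need only two results.

\begin{proposition}\label{Pknown}
\begin{itemize}
\item[a)] {\rm(\cite{GNOreg}, in the form of \cite[Proposition 2]{FO}.)} There is $C_0=C_0(d,\lambda)$ with the following property. If $G\in\Omega_0$ and $D(R)\le1/C_0$ for all $R\ge\rho$, then
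\begin{equation}\label{MVP}
\|\nabla u\|_{2,r}\lesssim\|\nabla u\|_{2,R}\quad\text{whenever $\rho\le r\le R$ and $u$ is $a$-harmonic in }B_R.
\end{equation}
\item[b)] {\rm(\cite[Theorem 1]{FO}.)} There is $\beta_0=\beta_0(d,\lambda)>0$ such that if $|c(x)|\le|x|^{-\beta'}$ for some $\beta'\in(0,\beta_0]$, then \eqref{FO2} holds with $\beta'$ in place of $\beta$ and with $C=C(d,\lambda,\beta')$.
\end{itemize}
\end{proposition}

The mean value property \eqref{MVP} allows us to localize \eqref{Meyers}.

\begin{lemma}\label{Ldet}
Let $a$ be a symmetric coefficient field with eigenvalues in $[\lambda,1]$ that satisfies \eqref{MVP} for some $\rho\ge1$. Let $w\in H^1_\loc$ be a sublinear solution of $-\nabla\cdot a\nabla w=\nabla\cdot f$ in $\R^d$, where $f\in L^2_\loc$ and $\|f\|_{q,R}\le\kappa\,\eps(R)$ for all $R\ge\rho$. Then $\|\nabla w\|_{q,R}\lesssim\kappa\,\eps(R)$ for all $R\ge\rho$.
\end{lemma}

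This leads to our sensitivity estimate. It holds simultaneously for all shifts $h$, which may therefore depend on $G$. Combined with Proposition \ref{PGauss} a), it yields Theorem \ref{T1}.

\begin{lemma}\label{Lstab}
There are a Borel set $A\subset\Omega_0$ with $\PP(A)\ge\frac9{10}$ and a constant $1\le C_1\lesssim1$ such that the following holds. For $t\ge1$ define $\rho(t)$ by $\eps(\rho(t)/C_1)=1/t$. If $G\in A$, $\|h\|_H\le t$, and $G+h\in\Omega_0$, then for all $R\ge\rho(t)$
\begin{align}
\|\nabla\Psi(G+h)-\nabla\Psi(G)\|_{q,R}+\big\||h|\,|E(G)|\big\|_{q,R}&\lesssim\eps(R)\|h\|_H,\label{stab}\\
\|\nabla\Psi(G+h)\|_{2,R}&\lesssim1.\label{energy}
\end{align}
\end{lemma}

For the exact asymptotics we pass to the limit in \eqref{stab}. The remaining three lemmas assume \eqref{A2}. The first describes the limits of rescaled shifts.

\begin{lemma}\label{Lgamma}
$H_*$ is a Hilbert space in which the functions $c_\infty*f$, $f\in C_c$, are dense. For $k\in H_*$ we have $(c_\infty*f,k)_*=\int f\cdot k$ and $\|k\|_{2,R}\lesssim R^{-\beta/2}\|k\|_*$. Moreover:
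\begin{itemize}
\item[a)] If $r_n\to\infty$ and $\limsup r_n^{-\beta/2}\|h_n\|_H\le L<\infty$, then a subsequence of $h_n(r_n\cdot)$ converges in $L^2_\loc$ to some $k$ with $\|k\|_*\le L$.
\item[b)] For each $k\in H_*$ there are $h_r\in H$ with $h_r(r\,\cdot)\to k$ in $L^2_\loc$ and $r^{-\beta/2}\|h_r\|_H\to\|k\|_*$ as $r\to\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{Lmacro}
The map $\bar a$ is Lipschitz, and it is differentiable at $0$ with derivative \eqref{aprime}. For $k\in H_*$, problem \eqref{macro} with either \eqref{nl} or \eqref{lin} has at most one solution up to constants.
\end{lemma}

The compactness in Lemma \ref{Lgamma} a) is strong: a shift of cost $O(r^\beta)$ cannot oscillate appreciably on scales much smaller than $r$. A shifted realization therefore homogenizes locally as if the shift were constant.

\begin{lemma}\label{Lhom}
There is a Borel set $A'\subset A$ with $\PP(A')\ge\frac45$ and the following property. Let $r_n\to\infty$, and let either $M_n\equiv1$ or $0<M_n\to0$. Let $G_n\in A'$ and $h_n\in H$ satisfy
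\begin{equation*}
G_n+h_n\in\Omega_0,\qquad\|h_n\|_H=O(M_nr_n^{\beta/2}),\qquad k_n:=M_n^{-1}h_n(r_n\cdot)\to k\ \text{ in }L^2_\loc.
\end{equation*}
Then
\begin{equation*}
M_n^{-1}\big(\nabla\Psi_{r_n}(G_n+h_n)-\nabla\Psi_{r_n}(G_n)\big)\rightharpoonup\nabla\hat\Psi\qquad\text{weakly in }L^q_\loc,
\end{equation*}
where $\hat\Psi$ solves \eqref{macro}, with \eqref{nl} if $M_n\equiv1$ and with \eqref{lin} if $M_n\to0$.
\end{lemma}

By Lemma \ref{Lgamma} b) and Proposition \ref{PGauss} b), such sequences exist for every $k\in H_*$. Hence Lemma \ref{Lhom} also proves that $\Pnl[k]$ and $\Plin[k]$ exist. The upper and lower bounds in Theorem \ref{T2} will follow from parts a) and b) of Proposition \ref{PGauss}, respectively. For Theorem \ref{T3} we prove Theorem \ref{T2} jointly with a linear functional of $G$, which reduces the required decorrelation between scales to a statement on Gaussian sequences.

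\section{Cameron--Martin Shifts and Their Effect on the Corrector}

\subsection{Cameron--Martin shifts}

\begin{proof}[Proof of Proposition \ref{PGauss}]
Let $\mathcal N$ be the standard normal distribution function. Borell's inequality states that $A+\{\|h\|_H\le\tau\}$ has inner measure at least $\mathcal N(\mathcal N^{-1}(\PP(A))+\tau)$. Since $\mathcal N^{-1}(\frac14)>-1$, for $\tau=t+1$ this is at least $\mathcal N(t)\ge1-e^{-t^2/2}$. The enlarged set therefore meets $B$, which is a).

For $h=\langle XG\rangle$, the Cameron--Martin formula gives
\begin{equation*}
\PP(B)=\big\langle\mathbf 1_B(G+h)\exp(-X-\tfrac12\|h\|_H^2)\big\rangle.
\end{equation*}
This implies b), because $\PP(X>2\|h\|_H)\le\frac14$ by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LCM}]
Let $x_z\in\square_z$ maximize $|h|$, and put $\xi_z:=h(x_z)$ and $S:=\sum_{z\in Z_R}|\xi_z|^2$. Writing $h=\langle XG\rangle$, we have $S=\langle X\sum_z\xi_z\cdot G(x_z)\rangle$. By the Cauchy--Schwarz inequality and \eqref{A1},
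\begin{equation*}
S^2\lesssim\|h\|_H^2\sum_{z,z'\in Z_R}\frac{|\xi_z||\xi_{z'}|}{(1+|z-z'|)^\beta}\le\|h\|_H^2\,S\sum_{|z|\le CR}(1+|z|)^{-\beta}\lesssim\|h\|_H^2\,S\,R^d\eps(R)^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgamma}]
Define $\cQ_r$ like $\cQ$, with $c_r$ in place of $c_\infty$. Then $\cQ_r(f)$ is the variance of $r^{\beta/2}\int f\cdot G(r\,\cdot)$. Since $|c_r(x)|\le K|x|^{-\beta}$ and $\beta<d$, we have $c_r\to c_\infty$ in $L^1_\loc$. Hence $\cQ_r(f)\to\cQ(f)$, so $\cQ\ge0$. Young's inequality gives
\begin{equation}\label{young}
\cQ_r(f)+\cQ(f)\lesssim R^{d-\beta}\|f\|_{L^2}^2\qquad\text{for }f\in C_c(B_R).
\end{equation}
By \eqref{young}, every linear form on $C_c$ that is bounded for the seminorm $\cQ^{1/2}$ is given by a function $k\in L^2_\loc$, and $\|k\|_{2,R}\lesssim R^{-\beta/2}\|k\|_*$. Thus $H_*$ is the dual of $(C_c,\cQ^{1/2})$, with Riesz map $f\mapsto c_\infty*f$. This proves the first assertions.

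a) Put $k_n:=h_n(r_n\cdot)$. By the Cauchy--Schwarz inequality in probability,
\begin{equation}\label{dual}
\Big|\int f\cdot k_n\Big|\le r_n^{-\beta/2}\|h_n\|_H\,\cQ_{r_n}(f)^{1/2}.
\end{equation}
With \eqref{young}, this shows that $k_n$ is bounded in $L^2_\loc$. Applying \eqref{dual} to $f(\cdot-y)-f$ for $f\in C_c(B_R)$, we obtain
\begin{equation*}
\|k_n(\cdot+y)-k_n\|_{L^2(B_R)}^2\le r_n^{-\beta}\|h_n\|_H^2\,\|2c_{r_n}-c_{r_n}(\cdot+y)-c_{r_n}(\cdot-y)\|_{L^1(B_{2R})}.
\end{equation*}
Since $c_{r_n}$ converges in $L^1_\loc$, the right-hand side tends to zero as $y\to0$, uniformly in $n$. The Kolmogorov--Riesz theorem gives a convergent subsequence, and \eqref{dual} yields $\|k\|_*\le L$ in the limit.

b) For $k=c_\infty*f$, take $h_r=\langle XG\rangle$ with $X=r^\beta\int f\cdot G(r\,\cdot)$. Then $h_r(r\,\cdot)=c_r*f\to k$ in $L^2_\loc$, and $r^{-\beta}\|h_r\|_H^2=\cQ_r(f)\to\cQ(f)=\|k\|_*^2$. The general case follows by density and a diagonal argument.
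\end{proof}

\subsection{Sensitivity estimate}

\begin{proof}[Proof of Lemma \ref{Ldet}]
By homogeneity let $\kappa=1$. Fix $R\ge\rho$ and put $R_n:=2^nR$. Let $f_0$ be the restriction of $f$ to $B_{R_1}$ and, for $n\ge1$, let $f_n$ be its restriction to $B_{R_{n+1}}\setminus B_{R_n}$. Let $w_n$ be the Lax--Milgram solution of $-\nabla\cdot a\nabla w_n=\nabla\cdot f_n$. By \eqref{Meyers} we have $\|\nabla w_n\|_{L^q(\R^d)}\lesssim R_n^{d/q}\eps(R_n)$, and so
\begin{equation*}
\|\nabla w_n\|_{q,R_m}\lesssim2^{-(m-n)d/q}\eps(R_n)\qquad\text{for }n\le m.
\end{equation*}
For $n>m\ge0$, the function $w_n$ is $a$-harmonic in $B_{R_n}$. Hence \eqref{MVP} and \eqref{RH} give
\begin{equation*}
\|\nabla w_n\|_{2,R_m}\lesssim\|\nabla w_n\|_{2,R_{n-1}}\lesssim\|\nabla w_n\|_{q,R_n}\lesssim\eps(R_n).
\end{equation*}
By \eqref{eps}, the series $\sum_n\nabla w_n$ thus converges in $L^2_\loc$. Its limit $\nabla\tilde w$ solves the same equation as $\nabla w$, and
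\begin{equation*}
\|\nabla\tilde w\|_{q,R_m}\lesssim\eps(R)\sum_{n\ge0}2^{-n\theta}\min\{1,2^{-(m-n)d/q}\}.
\end{equation*}
For $m=0$ this is the desired bound for $\tilde w$. As $m\to\infty$ the right-hand side tends to zero, so $\tilde w$ is sublinear by \eqref{PSC}.

It remains to observe that $u:=w-\tilde w$ is constant. It is $a$-harmonic and sublinear. For any $r\ge\rho$, \eqref{MVP} and Caccioppoli's inequality therefore give $\|\nabla u\|_{2,r}\lesssim\|\nabla u\|_{2,R'}\lesssim D(2R';u)\to0$ as $R'\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lstab}]
\emph{Step 1: The set of typical realizations.} Let $\beta':=\min\{\beta,\beta_0\}$. By \eqref{A1}, the field $G(K^{1/\beta'}\cdot)$ satisfies the hypothesis of Proposition \ref{Pknown} b). After undoing the dilation, we obtain a random radius $\tilde r\ge1$ with $\langle\exp(\frac1C\tilde r^{\beta'})\rangle\le C$ and
\begin{equation*}
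D(R)\le\frac1{2C_0}\qquad\text{for all }R\ge\tilde r.
\end{equation*}
Let $Y_z:=\|E\|_{L^2(\square_z)}$ and $\frac1\gamma:=\frac1q-\frac12$. By \eqref{PSC} we have $Y_0\lesssim\tilde r^{d/2}$, so $\langle Y_0^\gamma\rangle\lesssim1$. The family $(Y_z)_{z\in\Z^d}$ is stationary. By the maximal ergodic inequality, there is thus a constant $\rho_0\lesssim1$ such that
\begin{equation*}
A:=\Big\{G\in\Omega_0:\ \tilde r\le\rho_0,\quad\sup_{R\ge1}R^{-d}\sum_{z\in Z_R}Y_z^\gamma\le\rho_0\Big\}
\end{equation*}
has probability at least $\frac9{10}$. For $G\in A$, $h\in H$, and $R\ge1$, H\"older's inequality and Lemma \ref{LCM} give
\begin{equation}\label{source}
\big\||h||E|\big\|_{q,R}\lesssim\Big(R^{-d}\sum_{z\in Z_R}\max_{\square_z}|h|^2\Big)^{\frac12}\Big(R^{-d}\sum_{z\in Z_R}Y_z^\gamma\Big)^{\frac1\gamma}\lesssim\eps(R)\|h\|_H.
\end{equation}

\emph{Step 2: The estimate above an unknown radius.} We mark quantities belonging to $G+h$ by a prime. Since $G+h\in\Omega_0$, there is a smallest dyadic number $\rho_1\ge1$ such that $D(R;\Psi')\le1/C_0$ for all $R\ge\rho_1$. Then \eqref{energy} holds for $R\ge\rho_1$ by \eqref{PSC}, and $a'$ satisfies \eqref{MVP} with $\rho=\rho_1$. The difference $\Psi'-\Psi$ is sublinear, and by \eqref{corr}
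\begin{equation}\label{diff}
\begin{gathered}
-\nabla\cdot a'\nabla(\phi_i'-\phi_i)=\nabla\cdot(a'-a)E_i,\\
J_i'-J_i=a'\nabla(\phi_i'-\phi_i)+(a'-a)E_i,\\
-\Delta(\sigma'_{ijl}-\sigma_{ijl})=\partial_j(J_{il}'-J_{il})-\partial_l(J_{ij}'-J_{ij}).
\end{gathered}
\end{equation}
Since $|a'-a|\le|h|$, estimate \eqref{source} allows us to apply Lemma \ref{Ldet} to the first equation. The second line then gives the same bound for $J'-J$, and we apply Lemma \ref{Ldet} for the Laplacian to the third. Altogether,
\begin{equation}\label{cond}
\|\nabla(\Psi'-\Psi)\|_{q,R}\lesssim\eps(R)\|h\|_H\qquad\text{for }R\ge\rho_1.
\end{equation}

\emph{Step 3: Buckling.} It remains to show $\rho_1\le\rho(t)$. We take $C_1\ge2\rho_0$, so we may assume $\rho_1>2\rho_0$. By minimality there is $R\in[\rho_1/2,\rho_1)$ with $D(R;\Psi')>1/C_0$. On the other hand $D(R;\Psi)\le1/(2C_0)$, because $G\in A$. By \eqref{PSC} and \eqref{cond},
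\begin{equation*}
\frac1{2C_0}\le D(R;\Psi'-\Psi)\lesssim\|\nabla(\Psi'-\Psi)\|_{q,\rho_1}\lesssim t\,\eps(\rho_1).
\end{equation*}
If $\rho_1>\rho(t)$, then $t\,\eps(\rho_1)\le C_1^{-\theta}$ by \eqref{eps}. This is a contradiction for $C_1$ large enough.
\end{proof}

\subsection{The macroscopic problems}

We write $a^z:=\Phi(G+z)$ and denote by $E_i^z$ the corresponding fields. Letting $R\to\infty$ in \eqref{RH} and using the ergodic theorem, we see that $\langle|E^z|^p\rangle\lesssim1$ uniformly in $z$. At points $y\in V$ where $\Phi|_V$ is differentiable, we put
\begin{equation*}
\omega_\delta(y):=\sup_{z\in V,\ 0<|z|\le\delta}\frac{|\Phi(y+z)-\Phi(y)-\Phi'(y)z|}{|z|}\le2.
\end{equation*}
Since $G(0)$ has a density on $V$, Rademacher's theorem shows that $\omega_\delta(G(0))$ is almost surely defined and decreases to $0$ as $\delta\downarrow0$.

\begin{proof}[Proof of Lemma \ref{Lmacro}]
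Stationary divergence-free fields are orthogonal to stationary centered gradients. Together with the symmetry of the coefficients, this gives
\begin{equation*}
e_j\cdot(\bar a(z)-\bar a(z'))e_i=\big\langle E_j^z\cdot(a^z-a^{z'})E_i^{z'}\big\rangle,
\end{equation*}
so $\bar a$ is Lipschitz. The same orthogonality gives the energy estimate $\langle|E^z-E|^2\rangle\lesssim|z|^2$. For $z'=0$, the right-hand side above thus differs from that of \eqref{aprime} by at most $C|z|^2+|z|\langle\omega_{|z|}(G)|E|^2\rangle=o(|z|)$.

For uniqueness, it suffices to treat $\hat\phi$ under \eqref{nl}; the other cases follow from Liouville's theorem for constant coefficients. The difference $u$ of two solutions is $\bar a(k)$-harmonic, and $\|\nabla u\|_{2,R}=O(R^{-\beta/2})$ by \eqref{RH}. Let $v$ be the $a_{hom}$-harmonic function in $B_{R/2}$ with the boundary values of $u$. The energy estimate, H\"older's inequality, and \eqref{RH} give
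\begin{equation*}
\|\nabla(u-v)\|_{2,R/2}\lesssim\delta(R)\|\nabla u\|_{2,R},\qquad\delta(R):=\|\bar a(k)-a_{hom}\|_{\frac{2p}{p-2},R}.
\end{equation*}
Here $\delta(R)\to0$, because $\bar a$ is bounded and Lipschitz and $\|k\|_{2,R}\to0$. With the interior gradient bound for $v$, we obtain for $\tau\le\frac14$
\begin{equation*}
\|\nabla u\|_{2,\tau R}\le C\big(1+\tau^{-d/2}\delta(R)\big)\|\nabla u\|_{2,R}.
\end{equation*}
Fix $\tau$ with $2C\le\tau^{-\beta/4}$. For all large $R$, iteration yields
\begin{equation*}
\|\nabla u\|_{2,R}\le\tau^{-n\beta/4}\|\nabla u\|_{2,\tau^{-n}R}=O(\tau^{n\beta/4})\qquad\text{as }n\to\infty.
\end{equation*}
Hence $\nabla u=0$.
\end{proof}

\subsection{Homogenization of shifted realizations}

\begin{proof}[Proof of Lemma \ref{Lhom}]
\emph{Step 1: The set $A'$.} Fix a countable dense set $V_0\subset V$ containing $0$. Consider the countably many stationary integrable fields
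\begin{equation*}
E_j^z,\quad a^zE_j^z,\quad|E^z|^p\quad(z\in V_0),\qquad E_j\cdot\Phi'(G)E_i,\qquad\omega_{1/m}(G)\quad(m\in\mathbb N).
\end{equation*}
For each such field $Y$ and each cube $Q$ with rational vertices, the ergodic theorem gives $\fint_QY(G,rx)\,dx\to\langle Y\rangle$ almost surely as $r\to\infty$. By Egorov's theorem there is $A'\subset A$ with $\PP(A')\ge\frac45$ on which each of these convergences is uniform. We also remove the null sets on which one of the fields is undefined or one of the corrector equations fails.

Now take sequences as in the statement. A subscript $n$ means evaluation at $(G_n,r_nx)$, and an additional prime means evaluation at $(G_n+h_n,r_nx)$. By the choice of $A'$, for $z\in V_0$ and rational cubes $Q$,
\begin{equation}\label{weak}
E^z_{j,n}\rightharpoonup e_j\quad\text{and}\quad a_n^zE^z_{j,n}\rightharpoonup\bar a(z)e_j\quad\text{in }L^p_\loc,\qquad\lim_{n\to\infty}\fint_Q|E_n^z|^p\lesssim1.
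\end{equation}

\emph{Step 2: Compactness.} Put
\begin{equation*}
u_n:=M_n^{-1}\big(\Psi_{r_n}(G_n+h_n)-\Psi_{r_n}(G_n)\big),\qquad\xi_{i,n}:=M_n^{-1}(J'_{i,n}-J_{i,n}).
\end{equation*}
Since $\beta<d$, we have $\rho(t)=C_1t^{2/\beta}$. Hence Lemma \ref{Lstab} and \eqref{diff} provide $R_0$ and $L$, independent of $n$, such that
\begin{equation}\label{bounds}
\|\nabla u_n\|_{q,R}+\|\xi_n\|_{q,R}+\big\||k_n||E_n|\big\|_{q,R}\le LR^{-\beta/2},\qquad\|\nabla\Psi_{r_n}(G_n+h_n)\|_{2,R}\le L
\end{equation}
for all $R\ge R_0$. Along a subsequence, $\nabla u_n\rightharpoonup\nabla\hat\Psi$ and $\xi_{i,n}\rightharpoonup\xi_i$ in $L^q_\loc$. The limits satisfy \eqref{macro} with $\xi_i$ in place of $\hat J_i$. By Lemma \ref{Lmacro}, it suffices to show that $\hat\Psi\in H^1_\loc$ and that $\xi_i$ equals, up to a constant vector, the right-hand side of \eqref{nl} or \eqref{lin}. We pass to further subsequences freely.

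We use the div-curl lemma in its elementary form. If gradients and divergence-free fields converge weakly in $L^\gamma_\loc$ and $L^{\gamma/(\gamma-1)}_\loc$ respectively, with $1<\gamma<\infty$, then their products converge to the product of the limits in the sense of distributions.

\emph{Step 3: The case $M_n\equiv1$.} By \eqref{energy}, applied with $h=h_n$ and with $h=0$, the sequence $\nabla u_n$ is bounded in $L^2_\loc$. So $\hat\Psi\in H^1_\loc$. By \eqref{weak} with $z=0$,
\begin{equation*}
E'_{i,n}\rightharpoonup\hat E_i:=e_i+\nabla\hat\phi_i,\qquad J'_{i,n}\rightharpoonup\hat J_i:=a_{hom}e_i+\xi_i\qquad\text{in }L^2_\loc.
\end{equation*}
We may assume that $|E_n'|^2dx$ converges weakly-$*$ to a Radon measure $\nu$. For $z\in V_0$, the div-curl lemma gives
\begin{equation*}
E^z_{j,n}\cdot(a_n'-a_n^z)E'_{i,n}=E^z_{j,n}\cdot J'_{i,n}-a_n^zE^z_{j,n}\cdot E'_{i,n}\ \longrightarrow\ e_j\cdot\big(\hat J_i-\bar a(z)\hat E_i\big)
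\end{equation*}
in the sense of distributions. We have $|a_n'-a_n^z|\lesssim\min\{1,|k_n-z|\}$, and this bound converges in $L^\gamma_\loc$ for $\frac1\gamma:=\frac12-\frac1p$. H\"older's inequality and \eqref{weak} thus yield, for every rational cube $Q$,
\begin{equation*}
\fint_Q|\hat J_i-\bar a(z)\hat E_i|\lesssim\Big(\fint_Q\min\{1,|k-z|\}^\gamma\Big)^{1/\gamma}\Big(\frac{\nu(\overline Q)}{|Q|}\Big)^{1/2}.
\end{equation*}
Let $Q$ shrink to a point $x$. By Lebesgue's differentiation theorem, for almost every $x$ and all $z\in V_0$,
\begin{equation*}
|\hat J_i(x)-\bar a(z)\hat E_i(x)|\lesssim|k(x)-z|\,\Big(\frac{d\nu}{dx}(x)\Big)^{1/2},
\end{equation*}
where $\frac{d\nu}{dx}$ is the density of the absolutely continuous part of $\nu$. Letting $z\to k(x)$ proves \eqref{nl}.

\emph{Step 4: The case $M_n\to0$.} Let $w_n$ be the component of $u_n$ corresponding to $\phi_i$. Put $b_n:=M_n^{-1}(a_n'-a_n)$, so that $|b_n|\le|k_n|$. By \eqref{diff} we have $\xi_{i,n}=a_n'\nabla w_n+b_nE_{i,n}$, and therefore
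\begin{equation}\label{ident}
E_{j,n}\cdot\xi_{i,n}-a_nE_{j,n}\cdot\nabla w_n=E_{j,n}\cdot(a_n'-a_n)\nabla w_n+E_{j,n}\cdot b_nE_{i,n}.
\end{equation}
Recall that $\frac1p+\frac1q<1$. By the div-curl lemma, the left-hand side converges to $e_j\cdot(\xi_i-a_{hom}\nabla\hat\phi_i)$. The first term on the right tends to zero in $L^1_\loc$ by H\"older's inequality, since $a_n'-a_n$ is bounded and $|a_n'-a_n|\le M_n|k_n|\to0$ locally in measure.

For the last term, let $Y_n(x)$ be the linear form $z\mapsto E_{j,n}\cdot(\Phi'(G_n(r_nx))z)E_{i,n}$. Both $E_{j,n}\cdot b_nE_{i,n}$ and $Y_nk_n$ are dominated by $|k_n||E_n|^2$. This sequence is locally equi-integrable, being the product of $|k_n||E_n|$, bounded in $L^q_\loc$ by \eqref{bounds}, and $|E_n|$, bounded in $L^p_\loc$. On the set where $M_n|k_n|\le\frac1m$, whose complement has locally vanishing measure, we have
\begin{equation*}
|E_{j,n}\cdot b_nE_{i,n}-Y_nk_n|\le\omega_{1/m}(G_n(r_n\cdot))\,|k_n||E_n|^2.
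\end{equation*}
The averages of the first factor over rational cubes converge to $\langle\omega_{1/m}(G)\rangle$, which is arbitrarily small for large $m$. Hence the left-hand side tends to zero locally in measure, and by equi-integrability in $L^1_\loc$.

Finally, by Step 1 and \eqref{aprime}, $Y_n$ converges weakly in $L^{p/2}_\loc$ to the form $z\mapsto e_j\cdot(\bar a'(0)z)e_i$. We may assume that $k_n\to k$ almost everywhere. On a given ball, outside a set of arbitrarily small measure, $k$ is then bounded and $k_n\to k$ uniformly. Using equi-integrability on the exceptional set, we conclude that $Y_nk_n\to e_j\cdot(\bar a'(0)k)e_i$ in the sense of distributions.

Thus \eqref{ident} yields $\xi_i=a_{hom}\nabla\hat\phi_i+(\bar a'(0)k)e_i$, which is \eqref{lin}. Since $k\in L^2_\loc$, regularity theory for constant coefficients gives $\hat\Psi\in H^1_\loc$.
\end{proof}

\section{Proof of Main Results}

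\begin{proof}[Proof of Theorem \ref{T1}]
We abbreviate $\eps:=\eps(r)\le1$ and $N:=d/(q\theta)$. By \eqref{eps} we have $\rho(t)\lesssim r(1+t\eps)^{1/\theta}$. Let $t\ge1$, $G\in A$, $\|h\|_H\le t+1$, and $G+h\in\Omega_0$. Then \eqref{stab} with $R=\max\{r,\rho(t+1)\}$ gives
\begin{equation}\label{all}
\|\nabla\Psi(G+h)-\nabla\Psi(G)\|_{q,r}\lesssim(R/r)^{d/q}\,t\,\eps(R)\lesssim t\eps(1+t\eps)^N.
\end{equation}

{\bf Proof of Assertion i).} Let $X:=F\nabla\Psi$, and let $\bar X$ be a median of $X$. The set $A\cap\{X\le\bar X\}$ has probability at least $\frac14$. By \eqref{all}, no shift of norm at most $t+1$ takes one of its points into $\Omega_0\cap\{X>\bar X+Ct\eps(1+t\eps)^N\}$. Proposition \ref{PGauss} a), and the same argument for $-X$, give
\begin{equation}\label{median}
\PP\big(|X-\bar X|>Ct\eps(1+t\eps)^N\big)\le2e^{-t^2/2}\qquad\text{for }t\ge1.
\end{equation}
Integrating, we find $\langle|X-\bar X|^2\rangle\lesssim\eps^2$. Since $\langle X\rangle=0$, it follows that
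\begin{equation}\label{second}
|\bar X|\lesssim\eps\qquad\text{and}\qquad\langle|F\nabla\Psi|^2\rangle\lesssim\eps(r)^2.
\end{equation}
Estimate \eqref{T1i} is trivial for $M\lesssim\eps$. Otherwise it follows from \eqref{median} with $t=M/(C\eps)$.

If $\beta>d$, then $\rho(t)=C_1t^{2/d}$. In the situation of \eqref{all}, estimate \eqref{energy} gives $\|\nabla\Psi(G+h)\|_{2,r}\lesssim(R/r)^{d/2}\lesssim1+t\eps$. Hence $\PP(|X|>C(1+t\eps))\le e^{-t^2/2}$ for $t\ge1$. This proves \eqref{T1i} for $M\ge C$, and the range $1\le M\le C$ follows from the case $M=1$.

\medskip

{\bf Proof of Assertion ii).} We first bound the second moment by a Haar decomposition, as in \cite{FO}. Let $L\in[r,2r)$ be dyadic. For dyadic $\ell$, let $\Pi_\ell$ be the orthogonal projection in $L^2((-L,L)^d)$ onto functions that are constant on the dyadic subcubes of side $\ell$. By orthogonality,
\begin{equation*}
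r^2D(r)^2\lesssim\fint_{(-L,L)^d}|\Psi-\Pi_1\Psi|^2+\sum_{1\le\ell\le L}\fint_{(-L,L)^d}|\Pi_\ell\Psi-\Pi_{2\ell}\Psi|^2.
\end{equation*}
The first term has expectation $\lesssim\langle|\nabla\Psi|^2\rangle\lesssim1$. By Poincar\'e's inequality and the Hahn--Banach theorem, each value of a component of $\Pi_\ell\Psi-\Pi_{2\ell}\Psi$ is $C\ell$ times a translate of a functional as in i), on a scale $\sim\ell$. Stationarity and \eqref{second} thus give $\langle r^2D(r)^2\rangle\lesssim\mu(r)^2$.

Consequently $A\cap\{D(r)\le C\mu(r)/r\}$ has probability at least $\frac14$. By Proposition \ref{PGauss} a), \eqref{all}, and \eqref{PSC},
\begin{equation*}
\PP\big(D(r)>C\mu(r)/r+Ct\eps(1+t\eps)^N\big)\le e^{-t^2/2}\qquad\text{for }t\ge1,
\end{equation*}
which implies \eqref{T1ii}.

Now let $\beta<2$. Then $\mu(r)/r\lesssim r^{-\beta/2}$, so $\PP(D(r)\ge M)\le C\exp(-\frac1Cr^\beta M^2)$ for $M\le1$. The function $g(z):=z^{-\beta}\log(e+\log z)$ is bounded on $[1,\infty)$. Let $r_*$ be the smallest dyadic $r_0\ge1$ such that $D(r)^2\le g(r/r_0)$ for all $r\ge r_0$. Note that
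\begin{equation}\label{mono}
D(r)\le(R/r)^{1+d/2}D(R)\qquad\text{for }r\le R.
\end{equation}
So if $r_*>r_0$ for a dyadic $r_0$, then $D(2^nr_0)^2\ge\frac1Cg(2^n)$ for some $n\ge1$. For $r_0\ge C$ we obtain
\begin{equation*}
\PP(r_*>r_0)\lesssim\sum_{n\ge1}\exp\big(-\tfrac1Cr_0^\beta\log(e+n\log2)\big)\lesssim\exp(-\tfrac1Cr_0^\beta).
\end{equation*}
This proves \eqref{FO2}.

\medskip

{\bf Proof of Assertion iii).} Let $m_n:=\fint_{B_{2^n}}\phi$ and $Y:=\sum_{n\ge0}|m_{n+1}-m_n|$. Since $\min\{\beta,d\}>2$, we have $\sum_{n\ge n_0}2^n\eps(2^n)\lesssim2^{n_0}\eps(2^{n_0})$ for all $n_0\ge0$. By \eqref{second}, $\langle Y\rangle\lesssim1$, so $m_\infty:=\lim m_n$ exists almost surely. Moving the center of the balls changes $m_n$ by $O(\eps(2^n))$ in $L^2(\PP)$, so $\phi-m_\infty$ is stationary.

The set $A\cap\{Y\le C\}$ has probability at least $\frac14$. Let $G$ lie in this set, let $\|h\|_H\le t+1$, and suppose $G+h\in\Omega_0\cap\{Y<\infty\}$. Choose $n_0$ with $\rho(t+1)\le2^{n_0}<2\rho(t+1)$. The local boundedness estimate of De Giorgi and Moser for the $a'$-harmonic function $x_i+\phi_i'$, combined with Poincar\'e's inequality and \eqref{energy}, gives $|\phi'(0)-m'_{n_0}|\lesssim2^{n_0}$. By \eqref{stab},
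\begin{equation*}
|m'_{n_0}-m'_\infty|\le Y(G)+C(t+1)\sum_{n\ge n_0}2^n\eps(2^n)\lesssim2^{n_0}.
\end{equation*}
Proposition \ref{PGauss} a) yields $\PP(|\phi(0)-m_\infty|\ge C\rho(t+1))\le e^{-t^2/2}$ for all $t\ge0$. For large $M$, choose $t$ with $C\rho(t+1)=M$. Then $t\sim1/\eps(M)$ by \eqref{eps}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We treat both assertions together. In case i) let $M_r:=1$ and $S:=\Pnl$, and in case ii) let $S:=\Plin$. Put $v_r:=r^\beta M_r^2$, so that $v_r\to\infty$. Fix $f\in C_c(\R^d;V)$ and define
\begin{equation*}
\zeta_r:=\int f\cdot G(r\,\cdot),\qquad W_r:=M_r^{-1}(T\Psi_r,\zeta_r),\qquad\Theta(k):=\Big(TS[k],\int f\cdot k\Big).
\end{equation*}
We prove that $W_r$ satisfies the large deviation principle with speed $v_r$ and good rate function
\begin{equation}\label{joint}
\cI(w):=\inf\big\{\tfrac12\|k\|_*^2:\ \Theta(k)=w\big\}.
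\end{equation}
The theorem is the case $f=0$.

By Theorem \ref{T1} and $\langle\zeta_r^2\rangle=r^{-\beta}\cQ_r(f)$, we have $W_r\to0$ in probability. So there are $\eta_r\to0$ such that $A_r:=A'\cap\{|W_r|\le\eta_r\}$ has probability at least $\frac12$ for large $r$. The observable $T$ turns weak convergence of gradients in $L^q(B_1)$ into strong convergence; for (O2) this is Rellich's theorem, since $q>\frac{2d}{d+2}$. Lemma \ref{Lhom} therefore implies:
\begin{itemize}
\item[$(*)$] If $r_n\to\infty$, $G_n\in A_{r_n}$, $G_n+h_n\in\Omega_0$, $\|h_n\|_H^2=O(v_{r_n})$, and $M_{r_n}^{-1}h_n(r_n\cdot)\to k$ in $L^2_\loc$, then $W_{r_n}(G_n+h_n)\to\Theta(k)$.
\end{itemize}

\emph{Upper bound.} Let $B$ be closed and $0\le L<\inf_B\cI$. Suppose that $\PP(W_{r_n}\in B)>\exp(-Lv_{r_n})$ along some sequence $r_n\to\infty$. Proposition \ref{PGauss} a) provides $G_n\in A_{r_n}$ and $h_n\in H$ with
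\begin{equation*}
\|h_n\|_H\le\sqrt{2Lv_{r_n}}+1,\qquad G_n+h_n\in\Omega_0,\qquad W_{r_n}(G_n+h_n)\in B.
\end{equation*}
By Lemma \ref{Lgamma} a), a subsequence of $M_{r_n}^{-1}h_n(r_n\cdot)$ converges to some $k$ with $\frac12\|k\|_*^2\le L$. By $(*)$ we have $\Theta(k)\in B$, which contradicts the choice of $L$.

\emph{Lower bound.} Let $B$ be open and $\Theta(k)\in B$. Multiplying the shifts of Lemma \ref{Lgamma} b) by $M_r$, we obtain $h_r\in H$ with
\begin{equation}\label{recovery}
M_r^{-1}h_r(r\,\cdot)\to k\ \text{ in }L^2_\loc,\qquad v_r^{-1}\|h_r\|_H^2\to\|k\|_*^2.
\end{equation}
For large $r$, every $G\in A_r$ with $G+h_r\in\Omega_0$ satisfies $W_r(G+h_r)\in B$, since a sequence of exceptions would contradict $(*)$. The condition $G+h_r\in\Omega_0$ holds almost surely. Hence Proposition \ref{PGauss} b) gives
\begin{equation*}
\log\PP(W_r\in B)\ge-\log4-\tfrac12\|h_r\|_H^2-2\|h_r\|_H=-v_r\big(\tfrac12\|k\|_*^2+o(1)\big).
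\end{equation*}

\emph{Compactness of sublevel sets.} Let $\|k_n\|_*\le L$. By \eqref{recovery} and $(*)$, for each $n$ we can choose $r_n\ge n$, $G_n\in A_{r_n}$, and $h_n\in H$ with $G_n+h_n\in\Omega_0$ and
\begin{equation*}
\|h_n\|_H\le(L+\tfrac1n)\sqrt{v_{r_n}},\qquad|W_{r_n}(G_n+h_n)-\Theta(k_n)|\le\tfrac1n.
\end{equation*}
By Lemma \ref{Lgamma} a) and $(*)$, a subsequence of $\Theta(k_n)$ converges to $\Theta(k)$ for some $k$ with $\|k\|_*\le L$. So $\Theta$ maps closed balls around the origin of $H_*$ onto compact sets. The sublevel sets of $\cI$ are intersections of such images, and hence compact.

In particular $s_T<\infty$. Since $T\Plin$ is linear, the infima of $\cI^{\mathrm{lin}}$ over $\{|y|\ge1\}$ and over $\{|y|>1\}$ both equal $1/(2s_T^2)$. This gives \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $T$ be as in (O2), and let $M_r:=(2r^{-\beta}\log\log r)^{1/2}$, so that $v_r=2\log\log r$. We have to show that $\limsup D(r)/M_r=s$ almost surely.

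\emph{Upper bound.} Let $s'>s$ and $\Lambda>1$. By \eqref{exact} applied to $s'M_r$, there is $\kappa>1$ with $\PP(D(r)\ge s'M_r)\le(\log r)^{-\kappa}$ for large $r$. This is summable along $r=\Lambda^n$. The Borel--Cantelli lemma and \eqref{mono} give $\limsup D(r)/M_r\le\Lambda^{1+d/2}s'$ almost surely. Now let $\Lambda\downarrow1$ and $s'\downarrow s$.

\emph{Lower bound.} We may assume $s>0$. Fix $\delta\in(0,\frac19)$. By Lemma \ref{Lgamma} there is $f\in C_c$ with $\cQ(f)=1$ such that $k_f:=c_\infty*f$ satisfies $|T\Plin[k_f]|\ge(1-\delta)s$. If $\|k\|_*^2\le1+\delta$ and $\int f\cdot k\ge1-\delta$, then
\begin{equation*}
\|k-k_f\|_*^2=\|k\|_*^2-2\int f\cdot k+1\le3\delta,
\end{equation*}
and hence $|T\Plin[k]|\ge(1-\delta-\sqrt{3\delta})s>(1-3\sqrt\delta)s$. So the rate function \eqref{joint} is at least $\frac{1+\delta}2$ on the closed set $\{(y,\zeta):|y|\le(1-3\sqrt\delta)s,\ \zeta\ge1-\delta\}$. For large $r$ it follows that
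\begin{equation}\label{pair}
\PP\big(D(r)\le(1-3\sqrt\delta)sM_r\ \text{ and }\ \zeta_r\ge(1-\delta)M_r\big)\le(\log r)^{-1-\delta/2}.
\end{equation}
Along any geometric sequence $r_n=\Lambda^n$, the event in \eqref{pair} almost surely occurs only finitely often. Since $\delta$ is arbitrary, it suffices to find $\Lambda$ such that almost surely
\begin{equation}\label{io}
X_n:=r_n^{\beta/2}\zeta_{r_n}\ge(1-\delta)\sqrt{2\log\log r_n}\qquad\text{for infinitely many }n.
\end{equation}

The $X_n$ are centered and jointly Gaussian, with $\langle X_n^2\rangle=\cQ_{r_n}(f)\to1$. For $m<n$, \eqref{A1} gives
\begin{equation*}
|\langle X_mX_n\rangle|\le K\Big(\frac{r_m}{r_n}\Big)^{\beta/2}\iint\frac{|f(x)||f(y)|}{|y-\frac{r_m}{r_n}x|^\beta}\,dx\,dy\le C(f)\Lambda^{-\beta/2}.
\end{equation*}
Choose $\Lambda$ so large that the correlation of $X_m$ and $X_n$ is at most $\delta$ for all large $m\ne n$. Let $g_0,g_1,\dots$ be independent standard normal variables. By Slepian's inequality \cite{Slepian}, for large $N$ the maximum of $X_n/\langle X_n^2\rangle^{1/2}$ over $N\le n\le2N$ stochastically dominates
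\begin{equation*}
\sqrt\delta\,g_0+\sqrt{1-\delta}\max_{N\le n\le2N}g_n.
\end{equation*}
Divided by $\sqrt{2\log N}$, this variable converges in probability to $\sqrt{1-\delta}>1-\delta$. Also, $\log\log r_n=\log N+O(1)$ for $N\le n\le2N$. So with probability tending to one, the inequality in \eqref{io} holds for some $n\ge N$. This proves \eqref{io}.

\emph{Non-degeneracy.} Suppose $\bar a'(0)c_\infty=0$ almost everywhere. By density, $\bar a'(0)k=0$ for all $k\in H_*$. Then $\Plin[k]$ is constant, and $s=0$.

Otherwise there is $f\in C_c$ such that, for $k:=c_\infty*f$, the continuous function $\bar a'(0)k$ is not identically zero. After translating $f$, we may assume that it is nonzero at the origin. Let $(\hat\phi,\hat\sigma)=\Plin[k]$. By \eqref{macro}, the field $\nabla\cdot\hat\sigma_i-\hat J_i$ is harmonic and its norms $\|\cdot\|_{1,R}$ tend to zero, so it vanishes. Thus
\begin{equation*}
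(\bar a'(0)k)e_i=\nabla\cdot\hat\sigma_i-a_{hom}\nabla\hat\phi_i.
\end{equation*}
Hence $\Plin[k]$ is not constant on $B_1$, and $s>0$.
\end{proof}

\end{document}
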